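# A short proof of Bahmanian's three-dimensional Cruse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahmanian characterised the edge-colourings of $\lambda K_m^3$ that extend to one-factorizations of $\lambda K_n^3$, and deduced a Ryser-type theorem. His proofs use a hypergraph detachment theorem and the Häggkvist–Janssen list-colouring theorem. We give short proofs of both results whose only outside ingredient is that a regular bipartite multigraph has a perfect matching. One further paragraph shows that the Ryser-type hypothesis can be weakened to $n\ge 8m/3$.

## 1. Introduction

Fix integers $\lambda\ge1$ and $n>m\ge3$, an $n$-set $V$, and an $m$-set $X\subset V$. Let $G=\lambda K_n^3$ be the hypergraph with $\lambda$ numbered copies of each 3-subset of $V$. Every vertex lies in
$$k=\lambda\binom{n-1}{2}$$
edges, so $G$ has $kn/3$ edges.

All colourings are edge-colourings with colours from $[k]=\{1,\dots,k\}$, and colour classes may be empty. A colouring is *proper* if intersecting edges have different colours. A vertex is *rainbow* if its $k$ edges in $G$ carry all $k$ colours. A *one-factorization* is a colouring of $G$ in which every vertex is rainbow.

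Let $F=\lambda K_m^3$ consist of the edges inside $X$. Let $H$ consist of the edges with exactly two vertices in $X$. Ignoring their third vertices, we regard $H$ as the multigraph $\lambda(n-m)K_m$ on $X$. Thus a colouring of $F\cup H$ is proper when no colour occurs twice at a vertex of $X$. We write $f_i$ and $h_i$ for the numbers of edges of colour $i$ in $F$ and $H$.

The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 1.5]). *A proper colouring of $F$ extends to a one-factorization of $G$ if and only if $3\mid n$ and it extends to a proper colouring of $F\cup H$ with*
$$2f_i+h_i\ \ge\ m-\frac n3\qquad\text{for all } i\in[k]. \tag{1}$$

In [1] the extension to $H$ is described as a list colouring, in which the list of $uv$ consists of the colours that $F$ uses at neither $u$ nor $v$. This is the same condition. The principal application in [1] is a Ryser-type theorem.

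**Theorem B** ([1, Theorem 1.2]). *A proper colouring of $F$ with $f_i\ge m/2-n/6$ for all $i\in[k]$ extends to a one-factorization of $G$ if and only if $3\mid n$.*

### Previous work

The proof of Theorem A in [1] merges the vertices outside $X$ into one vertex and colours the merged hypergraph, checking the counts by binomial identities. It then splits that vertex using the detachment theorem [2, Theorem 4.1]. The proof of Theorem B also uses the theorem of Häggkvist and Janssen [10] that $K_m$ has list chromatic index at most $m$, which rests on the Alon–Tarsi polynomial method. The recent papers [3, 4] on related embedding problems also rely on detachment.

The splitting step can be done in other known ways. Baranyai's method [6], in the form given by Brouwer and Schrijver [7], adds one vertex at a time, tracking binomial multiplicities and rounding a fractional flow. See Häggkvist and Hellgren [9] for extension theorems of this type. The simplest substitute I know is Bryant's theorem [8] on almost-regular colourings. Its elementary proof permutes colours so as to balance two vertices at a time, and repeats this until all are balanced.

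For arbitrary proper colourings of $F$, with $3\mid n$, extendability was proved for $n\ge(2+\sqrt2)m$ in [5] (for $\lambda=1$), for $n>(2+\sqrt2)(m-1)+2$ in [13], and for $n\ge3m$ in [1, Corollary 4.1]. The last is the best bound I know. The Evans-type result [1, Theorem 1.4] allows partial colourings of $F$ when $n\ge 3m$, provided they use at most $k-\lambda\binom m3/\lfloor m/3\rfloor$ colours.

### What is new

* **A direct proof of Theorem A** (Section 2). Treating one vertex at a time comes from [6, 7]. Permuting colours with the help of vertex transpositions comes from [8], whose theorem also implies Lemma 1 below. The simplification is to use all the transpositions $(y\,z)$ at once, for a fixed $y$. They produce a bipartite multigraph that is regular by symmetry, and one perfect matching makes $y$ rainbow permanently. No detachment, flow, binomial identity or repeated balancing is needed.
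* **A proof of Theorem B without any list-colouring theorem** (Section 3). We colour the edges of $H$ one by one, recolouring at most one earlier edge each time. The pigeonhole step on three vertices is borrowed from the usual proof of Shannon's theorem [12].
* **A stronger theorem** (Section 4), stated next.

**Theorem C.** *If $3\mid n$ and $n\ge 8m/3$, then every proper colouring of any subset of the edges of $F$ extends to a one-factorization of $G$.*

This lowers the bound $3m$ and removes the extra restriction on the number of colours in the Evans-type result. It also contains the sufficiency part of Theorem B, whose hypothesis turns out to force $n>8m/3$. I do not claim that $8/3$ is optimal.

The only result we quote is Kőnig's theorem [11]: *a bipartite multigraph that is $r$-regular, with $r\ge1$, has a perfect matching.* It is immediate from Hall's theorem, since $j$ vertices on one side meet $rj$ edges and so have at least $j$ neighbours.

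## 2. Proof of Theorem A

Call a colouring of $G$, not necessarily proper, *balanced* if every colour is used on exactly $n/3$ edges.

**Lemma 1.** *Let $\varphi$ be a balanced colouring in which all vertices of a set $S$ are rainbow, and let $y\in V\setminus S$. Then there is a balanced colouring that agrees with $\varphi$ on the edges inside $S$ and in which all vertices of $S\cup\{y\}$ are rainbow.*

*Proof.* For an edge $e$ and a vertex $z\notin S$, let $e^z$ be the image of $e$ under the transposition $(y\,z)$, with the same copy number. In particular $e^y=e$. Note that $e^z\cap S=e\cap S$.

Let $Y$ be the set of the $k$ edges through $y$. Form a bipartite multigraph with sides $[k]$ and $Y$ as follows:

> for every edge $e$ and every $z\in e\setminus S$, draw a link from the colour $\varphi(e)$ to the edge $e^z\in Y$.

Each colour has $n-|S|$ links, because its $n/3$ edges have $n$ vertex incidences and exactly $|S|$ of these are in $S$. Each $g\in Y$ also has $n-|S|$ links: for each $z\notin S$ it has exactly one, coming from $e=g^z$.

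So there is a perfect matching. For $g\in Y$, let $e_g$ be the edge that gave rise to the matching link at $g$. Then $e_g\cap S=g\cap S$, and the $k$ colours $\varphi(e_g)$ are distinct. In particular, $g\mapsto e_g$ is injective.

Group the edges of $G$ by their intersection with $S$. In each group, extend the partial injection $g\mapsto e_g$ to a permutation of the group, taking the identity on the edges inside $S$. Together these give a permutation $\pi$ of the edges of $G$.

The colouring $\varphi\circ\pi$ only rearranges colours within groups, so it is balanced and the vertices of $S$ remain rainbow. It gives each $g\in Y$ the colour $\varphi(e_g)$, so $y$ is rainbow too. ∎

*Proof of Theorem A.* Whenever all vertices of $X$ are rainbow, the number of edges of colour $i$ that meet $X$ is
$$f_i+h_i+(m-3f_i-2h_i)=m-2f_i-h_i .$$
Condition (1) says exactly that this number is at most $n/3$. In a one-factorization every colour has exactly $n/3$ edges, so the conditions are necessary.

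Conversely, let $3\mid n$ and take a proper colouring of $F\cup H$ satisfying (1). For each $x\in X$, the uncoloured edges through $x$ are those that meet $X$ only in $x$. Since $x$ lies in $k$ edges, there are as many of them as there are colours missing at $x$. Give them these colours, one each.

Now all vertices of $X$ are rainbow, so by (1) each colour has been used at most $n/3$ times. As $G$ has $kn/3$ edges, we can colour the remaining edges so that the colouring is balanced. Starting from $S=X$, apply Lemma 1 to each vertex outside $X$ in turn. The colouring of $F$ is unchanged, and at the end every vertex is rainbow. ∎

## 3. Proof of Theorem B

Put
$$p=n-m,\qquad \mu=\lambda p,\qquad d=\lambda\binom{m-1}2,\qquad s=\lambda\binom p2 .$$
Each pair in $X$ has multiplicity $\mu$ in $H$. A vertex of $X$ lies in $d$ edges of $F$, in $\mu(m-1)$ edges of $H$, and in $s$ other edges of $G$. Hence $k=d+\mu(m-1)+s$.

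**Lemma 2.** *Let $n\ge8m/3$, and suppose that $F$ together with some (possibly none) of the edges of $H$ is properly coloured. Then all of $F\cup H$ can be properly coloured without changing the colouring of $F$ or decreasing any $h_i$.*

*Proof.* Since $p\ge5m/3$, we have
$$p(p-1-m)\ \ge\ \tfrac{10}9m^2-\tfrac53m\ >\ (m-1)(m-2).$$
Multiplying by $\lambda$ and rearranging gives
$$2(s-d)>\mu m,\qquad\text{and hence}\qquad 3s>s+2d+\mu m>k. \tag{2}$$

It suffices to show how to colour one more edge $uv$ of $H$. For $x\in X$, let $M(x)$ be the set of colours currently missing at $x$. Then $|M(x)|\ge s$. If $M(u)$ and $M(v)$ share a colour, give it to $uv$.

Otherwise every colour of $M(u)$ occurs at $v$, and at least $s-d$ of these colours occur there on edges of $H$. By (2), these edges join $v$ to at least $(s-d)/\mu>m/2$ different vertices. The same holds with $u$ and $v$ interchanged. So for some $w\in X\setminus\{u,v\}$ there are an edge $vw$ with a colour $a\in M(u)$ and an edge $uw$ with a colour in $M(v)$.

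Since $3s>k$ and $M(u)\cap M(v)=\varnothing$, the set $M(w)$ meets $M(u)$ or $M(v)$. By symmetry, assume that $b\in M(v)\cap M(w)$. Recolour the edge $vw$ from $a$ to $b$, and give $uv$ the colour $a$. The colouring stays proper, $h_b$ increases by one, and every other $h_i$ is unchanged. ∎

*Proof of Theorem B.* The condition $3\mid n$ is necessary by Theorem A. For sufficiency, average the hypothesis over the colours:
$$\frac m2-\frac n6\ \le\ \frac{\lambda\binom m3}{k}\ =\ \frac m3\cdot\frac{(m-1)(m-2)}{(n-1)(n-2)}\ <\ \frac{m^3}{3n^2}.$$
With $\rho=n/m>1$, this gives
$$0<\rho^3-3\rho^2+2=(\rho-1)(\rho^2-2\rho-2),$$
so $\rho>1+\sqrt3>8/3$. Lemma 2 therefore extends the colouring properly to $F\cup H$. Condition (1) holds because $2f_i\ge m-n/3$, so Theorem A applies. ∎

## 4. Proof of Theorem C

An edge of $F$ meets fewer than $3d$ other edges of $F$, and $k\ge(n/m)^2d>3d$. So we can greedily extend the given colouring to a proper colouring of all of $F$.

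Let $t=m-n/3$, which is an integer with $t\le m/9$. By Lemma 2 and Theorem A, it is enough to extend the colouring properly to *some* edges of $H$ so that $2f_i+h_i\ge t$ for all $i$. There is nothing to do if $t\le0$, so assume $n<3m$.

Start with $H$ uncoloured. While some colour $i$ has $2f_i+h_i<t$, give colour $i$ to an uncoloured edge of $H$ at both ends of which $i$ is missing. We must check that such an edge exists. Colour $i$ covers $3f_i+2h_i\le 2t-2$ vertices of $X$, so it is missing at $7m/9+2$ or more vertices of $X$. The number of edges of $H$ spanned by these vertices exceeds
$$\frac\mu2\Big(\frac{7m}9\Big)^2\ \ge\ \frac{245}{243}\cdot\frac{\lambda m^3}2\ >\ \frac{\lambda m^3}{2}.$$
On the other hand, no colour has been given to more than $t$ edges of $H$, so the number of coloured edges of $H$ is at most
$$kt\ <\ \frac{\lambda(3m)^2}2\cdot\frac m9\ =\ \frac{\lambda m^3}2 .$$
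Hence a suitable edge always exists, and the process ends with (1) satisfied. ∎
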